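\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Global well-posedness of almost every resonant periodic\\ Majda--Biello system in $H^s$, $s>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Majda--Biello system
\[
u_t+u_{xxx}+vv_x=0,\qquad v_t+\alpha v_{xxx}+(uv)_x=0
\]
on the torus, with $u$ of mean zero. For almost every $\alpha\in(0,4)$, Wang and Yang recently proved global well-posedness in $H^s$ for $s>\frac12$, the threshold for a $C^3$ solution map. We prove global well-posedness, with unconditional uniqueness, for almost every $\alpha\in(0,4)$ and every $s>0$. On bounded subsets of $H^s$ the flow is H\"older continuous in every weaker Sobolev norm, and we show that this fails at $s=0$. For every $\alpha\in(0,4]$ and $s>0$ we also construct global solutions in $H^s$. The proofs use an energy with different weights on $u$ and $v$, almost conserved actions for the nearly resonant modes, and small divisor bounds obtained by counting lattice points near curved cones.
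\end{abstract}

\tableofcontents

\section{Introduction}

We study real-valued solutions $w=(u,v)$ of
\begin{equation}\label{MB}
\left\{\begin{aligned}
u_t+u_{xxx}+vv_x&=0,\\
v_t+\alpha v_{xxx}+(uv)_x&=0,\\
w|_{t=0}&=w_0\in\cH^s:=H_0^s(\T)\times H^s(\T),
\end{aligned}\right.
\end{equation}
where $\T=\R/2\pi\Z$ and $H^s_0$ consists of the functions of mean zero. The system was derived by Majda and Biello \cite{MB} to model interacting Rossby waves. Its smooth solutions conserve $\int(u^2+v^2)\,dx$.

The periodic KdV equation is globally well-posed in $L^2$ by Bourgain \cite{B}, and in $H^{-1/2}$ by the $I$-method \cite{CKSTT}. For $\alpha=1$ the system \eqref{MB} behaves similarly \cite{Oh2,GST}. For $\alpha\in(0,4]\setminus\{1\}$ there are additional resonances, governed by
\[
c_1=\frac12-\frac16\sqrt{12/\alpha-3},\qquad c_2=1-c_1 .
\]
Let $\|x\|$ be the distance from $x\in\R$ to $\Z$, and let $s_\alpha\in[\frac12,\infty]$ be the infimum of those $s$ for which $\inf_{n\ge1}n^{2s}\|c_1n\|>0$. Then $s_\alpha=\frac12$ for almost every $\alpha$. Oh \cite{Oh1} proved local well-posedness when $s\ge1$ or $s>s_\alpha$, and showed that the solution map is not $C^3$ below this threshold. In \cite{Oh2} he obtained global well-posedness in a smaller range, which is $s>\frac57$ for almost every $\alpha$. Wang and Yang \cite{WY} extended the global result to the whole range of the local theory; they treated nonzero means in \cite{WY0}. To our knowledge, well-posedness with $s<\frac12$ was not known for any $\alpha\in(0,4]\setminus\{1\}$.

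Our main result is that, for almost every $\alpha$, well-posedness continues through the whole range $0<s\le\frac12$. Solutions are understood in the sense of distributions.

\begin{theorem}\label{main}
There is a set $\cG\subset(0,4)$ of full measure such that the following hold for all $\alpha\in\cG$, $s>0$ and $T>0$.
\begin{itemize}
\item[(a)] For every $w_0\in\cH^s$, problem \eqref{MB} has a solution $w\in C(\R;\cH^s)$. It is the only solution in $L^\infty([-T,T];\cH^s)$.
\item[(b)] The map $w_0\mapsto w$ is continuous from $\cH^s$ to $C([-T,T];\cH^s)$.
\item[(c)] For $s'<s$ and $R>0$ there are $C,\theta>0$ such that
\begin{equation}\label{holder}
\sup_{|t|\le T}\|w(t)-w'(t)\|_{\cH^{s'}}\le C\|w_0-w_0'\|_{\cH^{s'}}^\theta
\quad\text{whenever}\quad \|w_0\|_{\cH^s},\|w_0'\|_{\cH^s}\le R .
\end{equation}
\end{itemize}
\end{theorem}

Existence requires no arithmetic condition.

\begin{theorem}\label{exist}
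Let $\alpha\in(0,4]$ and $s>0$. For every $w_0\in\cH^s$, problem \eqref{MB} has a solution $w\in C(\R;\cH^s)$ which conserves the $L^2$ norm and satisfies
\[
\|w(t)\|_{\cH^s}\le Ce^{C|t|}\|w_0\|_{\cH^s},
\]
where $C$ depends only on $\alpha$, $s$ and an upper bound for $\|w_0\|_{L^2}$.
\end{theorem}

Combined with \cite{Oh1}, this bound also gives a short proof of the theorem of \cite{WY}. The next result shows that the range $s>0$ is optimal for Theorem \ref{main}(c).

\begin{theorem}\label{sharp}
Let $\alpha\in\cG$, $s'<s\le0$ and $R,T>0$. There are no $C,\theta>0$ for which \eqref{holder} holds for all smooth solutions.
\end{theorem}

We do not decide whether uniqueness and mere continuity hold at $s=0$. Nor do we prove uniqueness below the threshold of \cite{Oh1} when $\alpha\notin\cG$.

We now describe the main ideas. Theorem \ref{exist} uses a quadratic energy with a cubic correction, as in \cite{CKSTT,Oh2,WY}. We give $u$ and $v$ different weights, chosen according to the Manley--Rowe relations of three-wave interaction. The symbol of the energy increment is then divisible by the resonance function, and no small divisor appears.

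Uniqueness is harder. Differentiation by parts in time, as in \cite{BIT,GST,C}, reduces \eqref{MB} to chains of nearly resonant triads. If $|n|\sim N$ and $\|c_1n\|=1/K$, the triad containing $u_n$ shifts the time frequencies of its modes by about $K$ times their actions, that is, their squared moduli. Here $K$ can be as large as $N$. We show that these actions, suitably corrected, change only at the rate $1/K$. The idea of controlling nonlinear phases through a smoothing effect for the actions comes from work on the modified KdV equation \cite{TT,NTT,MPV}.

To gain the full factor $K$ we need a nearly optimal lower bound for each four-wave resonance function that contains such a mode. This leads to counting lattice points in thin strips on curved cones in $\R^4$. We adapt Huang's argument by Poisson summation and projective duality \cite{H}. As in \cite{BY,SST}, a small set of parameters is first removed by the non-divergence theorem of Kleinbock and Margulis \cite{KM}.

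Section \ref{pre} fixes notation and states the small divisor bounds. Section \ref{energy} proves Theorem \ref{exist}. Section \ref{gwp} proves Theorem \ref{main}, using multilinear estimates and small divisor bounds that are established in Sections \ref{multi} and \ref{dio}. Section \ref{end} proves Theorem \ref{sharp}.

\section{Preliminaries}\label{pre}

\subsection{Notation}

A \emph{mode} $a$ labels a Fourier coefficient $w_a$, which is either $u_n$ with $n\neq0$ or $v_k$ with $k\in\Z$. Its frequency is $\xi_a$. We put $\omega_a=\beta_a\xi_a^3$, where $\beta_a=1$ for $u$-modes and $\beta_a=\alpha$ for $v$-modes. The conjugate mode $\bar a$ has frequency $-\xi_a$, and $w_{\bar a}=\overline{w_a}$. A \emph{triad} consists of one $u$-mode and two $v$-modes whose frequencies add up to zero. Then \eqref{MB} reads
\begin{equation}\label{ode}
\dot w_a=i\omega_aw_a+\cN_a(w),\qquad
\cN_a(w)=-\frac{i\xi_a}2\sum_{(b,e):\ \{\bar a,b,e\}\text{ a triad}}w_bw_e .
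\end{equation}
If $w_{\gtrsim N}$ denotes the part of $w$ with frequencies $\gtrsim N$, then
\begin{equation}\label{Nbound}
|\cN_a(w)|\lesssim|\xi_a|\,\|w\|_{L^2}\|w_{\gtrsim|\xi_a|}\|_{L^2}.
\end{equation}
In particular, the coefficients of a solution in $L^\infty_tL^2_x$ are Lipschitz in time.

We write $\jb x=1+|x|$ and $P(x,y)=x^2-xy+y^2$. The letter $N$ denotes a frequency scale, which outside Section \ref{energy} is assumed large. The relation $A\lessapprox B$ means that $A\le C_\ep N^\ep B$ for every $\ep>0$. Constants may depend on $\alpha$ and $s$. For a sequence indexed by modes, $\|F\|_N$ is its $\ell^2$ norm over $|\xi_a|\sim N$.

\subsection{Basic facts about triads}

Let $\alpha\in(0,4)$ be transcendental and put $r=c_2/c_1$. Then $c_1$ and $r$ are also transcendental. The resonance function of the triad $\{u_n,v_k,v_l\}$ is
\begin{equation}\label{Omega}
\begin{split}
\Omega=n^3+\alpha k^3+\alpha l^3&=-3\alpha n(k+c_1n)(k+c_2n)\\
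&=(\alpha-1)(k+l)(k-rl)(k-r^{-1}l).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{alpharho}
(1+\rho)^2=\alpha P(1,\rho)\qquad\text{for }\rho=r^{\pm1}.
\end{equation}

Let $\kappa_0=\frac14\min\{1,|c_1|,c_2-c_1\}$. A triad $\tau$ is \emph{resonant} if one of its $v$-frequencies satisfies $|k+c_1n|\le\kappa_0$. We then put $K_\tau=|k+c_1n|^{-1}$, so that $|\Omega(\tau)|\sim n^2/K_\tau$. Let $K_a$ be the largest $K_\tau$ with $a\in\tau$, and let $K_a=1$ if $a$ lies in no resonant triad. Let $\cR_a$ be the part of $\cN_a$ that comes from resonant triads.

A $u$-mode lies in at most one resonant triad. A $v$-mode lies in at most two, once with $k\approx-c_1n$ and once with $k\approx-c_2n$. Hence the resonant triads form \emph{chains} $\dots,\tau_0,\tau_1,\dots$. Consecutive triads share a mode, and their $u$-frequencies satisfy $n_j=r^jn_0+O_j(1)$. The conjugate of a chain is a chain.

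The following facts hold because the roots in \eqref{Omega} are simple.
\begin{itemize}
\item[(T1)] A nonresonant triad with largest frequency $M$ has $|\Omega|\gtrsim M^2$. If one of its frequencies satisfies $|\xi|\ll M$, then $|\Omega|\gtrsim\jb\xi M^2$.
\item[(T2)] Suppose that a triad contains a frequency of size $N$ and that $|\Omega|\ll N^3$. Call $D=1+|\Omega|/N^2$ its \emph{offset}. Then $k=\rho l+O(D)$ for some $\rho\in\{r,r^{-1},-1\}$. If $\rho=r^{\pm1}$, all three frequencies have size $N$ and we call the triad \emph{balanced}. If $\rho=-1$, then $|n|\sim D$ and we call it \emph{high-low}.
\item[(T3)] Fix a mode with frequency of size $N$, and let $|\lambda|\ll N^3$ and $h\gtrsim N^2$. The number of triads that contain this mode and satisfy $|\Omega-\lambda|\le h$ is $O(\min\{h/N^2,(h/N)^{1/2}\})$. Their frequencies are $O(N+(h/N)^{1/2})$. In particular, $\sum1/D\lesssim\log N$ over the triads of (T2) that contain this mode.
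\end{itemize}

\subsection{Small divisors}

The next proposition defines $\cG$. It is proved in Section \ref{dio}.

\begin{prop}\label{div}
There is a set $\cG\subset(0,4)$ of full measure, consisting of transcendental numbers, such that for $\alpha\in\cG$ we have $\liminf_{n\to\infty}n\|c_1n\|=0$ and the following hold.
\begin{itemize}
\item[(a)] Fix $L$. If $\tau_0,\dots,\tau_j$, with $j\le L$, are consecutive triads of a chain at frequency $N$, and the integers $|m_i|\le L$ are not all zero, then $|\sum m_i\Omega(\tau_i)|\gtrapprox N$. In particular $K_\tau\lessapprox N$.
\item[(b)] Let $\tau,\tau'$ be resonant triads with $u$-frequencies $n,n'$, where $|n|\sim N$ and $|n'|\ne|n|$. If $|n'|=|r^jn|+O(D)$ with $|j|\le2$ and $1\le D\ll N$, then $K_\tau K_{\tau'}\lessapprox ND$.
\item[(c)] Let $\{u_{n_1},v_{k_1},v_\xi\}$ and $\{u_{n_2},v_{k_2},v_{-\xi}\}$ be triads with $|\xi|\sim N$ and
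\begin{equation}\label{shape}
k_1=\rho_1\xi+O(D),\qquad k_2=-\rho_2\xi+O(D),\qquad 1\le D\ll N,
\end{equation}
where $\rho_1,\rho_2\in\{r,r^{-1},-1\}$ are distinct. Let $a=v_{k_1}$, or let $a=u_{n_1}$ and $\rho_1\ne-1$. If $a$ lies in a resonant triad, then
\[
D\,|n_1^3+n_2^3+\alpha k_1^3+\alpha k_2^3|\gtrapprox NK_a .
\]
\end{itemize}
\end{prop}

\section{The modified energy}\label{energy}

In this section $\alpha\in(0,4]$ is arbitrary. Call a smooth even function $\varphi\ge1$ \emph{admissible} if it is nondecreasing in $|\xi|$ and
\[
\varphi(2\xi)\lesssim\varphi(\xi),\qquad
|\varphi^{(j)}(\xi)|\lesssim\jb\xi^{-j}\varphi(\xi)\quad(j=1,2),\qquad
\sum_{N\le M\text{ dyadic}}\varphi(N)\lesssim\varphi(M).
\]
Put $\psi(\xi)=c_1\varphi(c_1\xi)+c_2\varphi(c_2\xi)$. Then $\psi\sim\varphi$; when $c_1<0$ this follows from $c_2=1+|c_1|$ and monotonicity. Define
\[
E=\sum_n\psi(n)|u_n|^2+\sum_k\varphi(k)|v_k|^2 .
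\]

\begin{lemma}\label{apriori}
Solutions of the Galerkin truncation of \eqref{ode} to $|\xi_a|\le J$ satisfy $E(t)\le Ce^{C|t|}E(0)$. The constant $C$ depends only on $\alpha$, $\varphi$ and a bound for $\|w_0\|_{L^2}$.
\end{lemma}

\begin{proof}
The truncated system conserves the $L^2$ norm. With $\Phi(\xi)=\xi\varphi(\xi)$ we have
\[
\dot E=i\sum_{n+k+l=0}M_3\,u_nv_kv_l,\qquad M_3=\Phi(c_1n)+\Phi(c_2n)+\Phi(k)+\Phi(l).
\]
Put $x=k+c_1n$ and $y=k+c_2n$. Since $\Phi$ is odd, three integrations show that
\[
M_3=\sigma_3\Omega,\qquad
\sigma_3=\frac1{6\alpha}\int_{[-1/2,1/2]^3}\Phi'''(\theta_1n+\theta_2x+\theta_3y)\,d\theta .
\]
Let $N=\max\{|n|,|x|,|y|\}$, which is comparable to $\max\{|n|,|k|,|l|\}$. If two of $|n|,|x|,|y|$ are at least $N/4$, we integrate in the corresponding two variables and use $|\Phi'|\lesssim\varphi(N)$. Otherwise we integrate in the variable of the largest one, which leaves $\Phi''$ at points of size $N$. In both cases $|\sigma_3|\lesssim\varphi(N)N^{-2}$.

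Let $\widetilde E=E-\sum_{N\ge N_0}\sigma_3u_nv_kv_l$. Two of the three frequencies have size $N$, so $|\widetilde E-E|\lesssim N_0^{-3/2}\|w\|_{L^2}E$. Fix $N_0$ so that $\widetilde E\sim E$. The cubic terms in $\frac d{dt}\widetilde E$ have $N<N_0$ and are $O(E)$.

The other terms have the form $\sigma_3\cN_aw_bw_c$. Fix a dyadic $N$. If $b$ and $c$ both have frequency of size $N$, then $\sum|w_bw_c|\lesssim N\|w_{\gtrsim N}\|_{L^2}^2$. If not, then $|\xi_a|\sim N$ and $\sum|w_bw_c|\lesssim N\|w\|_{L^2}\|w_{\gtrsim N}\|_{L^2}$. By \eqref{Nbound}, the total contribution is
\[
\lesssim\|w\|_{L^2}^2\sum_N\varphi(N)\|w_{\gtrsim N}\|_{L^2}^2\lesssim\|w\|_{L^2}^2E .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The weight $(1+\xi^2)^s$ is admissible. So is
\[
\varphi(\xi)=(1+\xi^2)^s\Big(1+\sum_j\chi(\xi/N_j)\Big),\qquad N_{j+1}\ge4N_j\geq 4,
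\]
where $\chi$ is smooth, even, nondecreasing in $|\xi|$, zero on $[-1,1]$ and one outside $[-2,2]$. Given a compact set $\mathcal K\subset\cH^s$, we can choose the $N_j$ so that $E$ is bounded on $\mathcal K$. By Lemma \ref{apriori}, the Galerkin solutions with data in $\mathcal K$ then have uniformly small tails in $\cH^s$ for $|t|\le T$. By \eqref{Nbound} and the Arzel\`a--Ascoli theorem,
\begin{equation}\label{compact}
\text{they form a precompact subset of }C([-T,T];\cH^s).
\end{equation}
Any limit as $J\to\infty$ is a solution with the stated properties.
\end{proof}

\section{Global well-posedness}\label{gwp}

In this section and the next, $\alpha\in\cG$ and $0<s\le\frac12$. We work in a fixed ball of $\cH^s$, and constants may depend on its radius. For a function $F$ on this ball put $\Delta F=F(w)-F(w')$. We write $F=\cO(A)$ if
\[
|F|\lessapprox A\qquad\text{and}\qquad|\Delta F|\lessapprox A\,\|\Delta w\|_{\cH^{s/2}} .
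\]
Thus $\cO(A)\cO(A')=\cO(AA')$, and $w_a=\cO(N^{-s/2})$ for $|\xi_a|\sim N$. Time derivatives are taken along solutions that stay in the ball, and are again functions of $w$.

\subsection{The reduced equation}

The following proposition is proved in Section \ref{multi}. All its objects are compatible with conjugation.

\begin{prop}\label{reduced}
For each mode $a$ with $N=|\xi_a|$ large there is $z_a=w_a+\cO(N^{-1})$ such that
\begin{equation}\label{zeq}
\dot z_a=i(\omega_a+\mu_a)z_a+\cR_a(z)+\cQ_a+\cO(N^{-1}),
\end{equation}
and the following hold.
\begin{itemize}
\item[(a)] We have $\mu_a=\sum m_{ac}|w_c|^2$, where the sum runs over nonresonant balanced triads $\{\bar a,c,e\}$ of offset $D\ll N$. The coefficients $m_{ac}=-m_{\bar a\bar c}$ are real and $O(1/D)$.
\item[(b)] $\|\cQ\|_N\lessapprox N^{-s}$ and $\|\Delta\cQ\|_N\lessapprox N^{-s}\|\Delta w\|_{\cH^{s/2}}$.
\item[(c)] If $a$ lies in a resonant triad, there is $C_a'=\cO(N^{-1}K_a^{-1})$ with
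\[
(\partial_t-i\omega_a)C_a'=-\cQ_a+\cO(K_a^{-1}).
\]
\end{itemize}
\end{prop}

\subsection{Normal form along a chain}

We next put the resonant part of \eqref{zeq} in Poincar\'e--Dulac normal form. Fix an integer $L\ge4/s$. We write $c\asymp a$ if, up to conjugation, $c$ equals $a$ or is joined to $a$ by $O_L(1)$ consecutive resonant triads. There are $O(1)$ such modes $c$.

\begin{lemma}\label{PD}
Let $|\xi_a|\sim N$, and let $\nu_c=-\nu_{\bar c}$ be real parameters with $|\nu_c|\le N^{1/2}$. There are polynomials $\Psi_a(z;\nu)=z_a+O(|z|^2)$ and $g_a$, with real coefficients and with variables indexed by $c\asymp a$, such that along the system $\dot z_c=i(\omega_c+\nu_c)z_c+\cR_c(z)$ we have
\begin{equation}\label{conj}
\dot\Psi_a=i\big(\omega_a+\nu_a+g_a((|\Psi_c|^2)_c)\big)\Psi_a+\mathcal E_a .
\end{equation}
Here $\mathcal E_a$ is a sum of $O(1)$ monomials of degree greater than $L$, with coefficients $\lessapprox N$. Moreover:
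\begin{itemize}
\item[(a)] The nonlinear terms of $\Psi_a$ have coefficients $\lessapprox K_a/N\lessapprox1$. The $\nu$-derivatives of these coefficients are $\lessapprox1/N$.
\item[(b)] If $a$ lies in the resonant triad $\tau$, every term of $\Psi_a$ with a variable outside $\tau\cup\bar\tau$ has coefficient $\lessapprox1/K_\tau$.
\item[(c)] Every term of $g_a$ that contains $|\Psi_c|^2$ has coefficient $\lessapprox K_c$.
\end{itemize}
\end{lemma}

\begin{proof}
We start from $\Psi_a=z_a$, $g_a=0$ and proceed degree by degree, without collecting like terms. Suppose that \eqref{conj} holds, for all the modes concerned, up to terms of degree at least $j$. The discrepancy in degree $j$ is $i$ times a sum of $O(1)$ terms with real coefficients. They are of two kinds:
\begin{itemize}
\item[(I)] the derivative along $\cR$, through one triad $\tau$, of a term of $\Psi_a$ of degree $j-1$;
\item[(II)] a term of $g_a\Psi_a$ that involves a nonlinear term of some $\Psi_c$.
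\end{itemize}
Attach to each term the list of the triads used to produce it, and let $K_*$ be the least $K_\tau$ in the list. Up to conjugation, the listed triads form a connected piece of a chain, and this piece contains $a$ and all the variables of the term.

The phase of a term $z_{b_1}\cdots z_{b_j}$ is $\phi=\omega_{b_1}+\dots+\omega_{b_j}-\omega_a$. Up to factors $|z_c|^2$, the monomial $\bar z_az_{b_1}\cdots z_{b_j}$ is the product of the cubic monomials of the listed triads or their conjugates. Hence $\phi=\sum m_i\Omega(\tau_i)$. If all $m_i$ vanish, the term is a multiple of $z_a\prod|z_c|^2$, and we absorb it into $g_a$. Otherwise $|\phi|\gtrapprox N$ by Proposition \ref{div}(a). We then cancel the term by subtracting it from $\Psi_a$, divided by its phase $\phi+O(|\nu|)$ for the frequencies $\omega+\nu$.

We claim that
\begin{equation}\label{coef}
\begin{split}
&\text{terms of $g_a$ have coefficients}\lessapprox K_*,\\
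&\text{nonlinear terms of $\Psi_a$ have coefficients}\lessapprox\min\{K_*/N,\ N/|\phi|\}.
\end{split}
\end{equation}
This is clear in degree two. Since $K_*\lessapprox N$, the claim is preserved whenever the discrepancy has coefficient $\lessapprox K_*$. By induction this is the case for kind (II). For kind (I), let $K_*'$ and $\phi'$ belong to the old term. The discrepancy has coefficient $\lessapprox\min\{K_*',N^2/|\phi'|\}$. If $|\phi'|\ge|\Omega(\tau)|/2$, this is $\lessapprox\min\{K_*',K_\tau\}=K_*$. If not, then $|\phi|\ge|\Omega(\tau)|/2$. The term then goes into $\Psi_a$ with coefficient $\lessapprox K_*'/|\phi|$, and \eqref{coef} follows from $N/|\phi|\lesssim K_\tau/N$.

We stop after degree $L$. The bound for $\mathcal E_a$, part (c) and the first half of (a) follow from \eqref{coef}. A derivative in $\nu$ produces one more divisor, which gives the rest of (a). In (b), the list contains a neighbor $\tau'$ of $\tau$, and $K_{\tau'}\lessapprox N/K_\tau$ by Proposition \ref{div}(b).
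\end{proof}

Put $\zeta_a=\Psi_a(z;0)$, with $z$ from Proposition \ref{reduced}. By the choice of $L$ we have $\mathcal E_a=\cO(N^{-1})$. Hence
\begin{equation}\label{zeta}
\dot\zeta_a=i(\omega_a+g_a)\zeta_a+G_a,\qquad
G_a=\sum_{c\asymp a}\partial_c\Psi_a\,(i\mu_cz_c+\cQ_c)+\cO(N^{-1}).
\end{equation}
In particular,
\begin{equation}\label{slow}
\frac d{dt}|\zeta_a|^2=\cO(1).
\end{equation}
Note that $\|z\|_N\lessapprox N^{-s}$, while $|\mu_c|\lesssim1$ and $|\partial_c\Psi_a|\lesssim1$ with no loss of $N^\ep$. Therefore, for every $\ep>0$,
\begin{equation}\label{Gdiff}
\begin{split}
\|\Delta G\|_N&\lesssim\|\Delta w\|_N+N^{-s+\ep}\|\Delta w\|_{\cH^{s/2}},\\
\|\Delta\zeta-\Delta w\|_N&\lesssim N^{-s+\ep}\|\Delta w\|_{\cH^{s/2}}.
\end{split}
\end{equation}

\subsection{Almost conservation of the actions}

It remains to control $\Delta g_a$. By Lemma \ref{PD}(c), this requires improving \eqref{slow} by a factor $K_a$.

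\begin{prop}\label{action}
For each mode $b$ with $N=|\xi_b|$ large there is $J_b=|\zeta_b|^2+\cO(N^{-1})$ such that $\dot J_b=\cO(K_b^{-1})$.
\end{prop}

\begin{proof}
By \eqref{slow} we may assume that $b$ lies in a resonant triad $\tau$ with $K:=K_\tau=K_b$. Let $S=\tau\cup\bar\tau$.

\textbf{Step 1.} We replace $\mu_a$ by a slowly varying quantity. Put $\nu_a=\sum m_{ac}|\zeta_c|^2$ for $a\in S$, and $\nu_a=0$ otherwise. Then $\nu_a=\cO(1)$, and $\dot\nu_a=\cO(1)$ by \eqref{slow} and (T3). We claim that
\begin{equation}\label{munu}
\mu_a-\nu_a=\cO(K^{-1}),\qquad a\in S.
\end{equation}
We may assume $\bar a\in\tau$. Let $\{\bar a,c,e\}$ be one of the nonresonant balanced triads in the sum, with offset $D$.

First, $c\notin S$. Indeed, two modes determine a triad, so $c\notin\tau\setminus\{\bar a\}$. In a balanced triad, the ratio of the $v$-frequencies is close to $r^{\pm1}$, and the ratio of a $v$-frequency to the $u$-frequency is close to $-c_1$ or $-c_2$. If $c=\bar a$ or $c\in\bar\tau$, the corresponding ratio for $\bar a$ and $c$ would be close to $\pm1$ or $-r^{\pm1}$ in the first case, and to $c_1$ or $c_2$ in the second. This is impossible.

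Hence a resonant triad containing $c$ differs from $\tau$ and $\bar\tau$. Its $u$-frequency $n'$ is related to the $u$-frequency $n$ of $\tau$ by $|n'|=|r^jn|+O(D)$ with $|j|\le2$. Proposition \ref{div}(a) and (b) now give $KK_c\lessapprox ND$, that is,
\[
|m_{ac}|\,K_c/N\lessapprox K^{-1}.
\]
Up to an error $\cO(N^{-1})$, the quantity $|w_c|^2-|\zeta_c|^2$ is a polynomial in the $z_d$ with $d\asymp c$. Its terms have degree at least three and coefficients $\lessapprox K_c/N$. Since $\|z\|_N\lesssim1$ and $\sum_c|m_{ac}|\lesssim\log N$, summation in $c$ proves \eqref{munu}.

\textbf{Step 2.} Put $y_a=z_a+C_a'$ for $a\in S$, and $y_a=z_a$ otherwise. Since $K_a\ge K$ on $S$, we have $\cR_c(y)-\cR_c(z)=\cO(K^{-1})$. By Proposition \ref{reduced} and \eqref{munu}, for $c\asymp b$,
\[
\dot y_c=i(\omega_c+\nu_c)y_c+\cR_c(y)+F_c,\qquad
F_c=\begin{cases}\cO(K^{-1}),&c\in S,\\ \cO(1),&c\notin S.\end{cases}
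\]
Define $J_b=|\Psi_b(y;\nu)|^2$. By Lemma \ref{PD}(a), $J_b=|\zeta_b|^2+\cO(N^{-1})$. The frequency in \eqref{conj} is real, so
\[
\dot J_b=2\operatorname{Re}\overline{\Psi_b}\Big(\mathcal E_b+\sum_c\partial_c\Psi_b\,F_c+\partial_\nu\Psi_b\cdot\dot\nu\Big).
\]
The first and last terms are $\cO(N^{-1})$. The middle term is $\cO(K^{-1})$, by Lemma \ref{PD}(a) for $c\in S$ and by Lemma \ref{PD}(b) for $c\notin S$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $w,w'$ be solutions that stay in the fixed ball on $[0,T]$, where $T\le1$. Put
\[
X=\sup_{0\le t\le T}\|\Delta w(t)\|_{\cH^{s/2}},\qquad X_0=\|\Delta w(0)\|_{\cH^{s/2}}.
\]
Proposition \ref{action} gives $\big|\Delta|\zeta_c|^2\big|\lessapprox X_0+X/K_c$. By Lemma \ref{PD}(c), it follows that $|\Delta g_a|\lessapprox NX_0+X$. Since $g_a$ is real, \eqref{zeta} implies
\[
\frac d{dt}|\Delta\zeta_a|\le|\Delta g_a|\,|\zeta_a(w')|+|\Delta G_a| .
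\]
We integrate in time and use \eqref{Gdiff} and $\|\zeta\|_N\lessapprox N^{-s}$. This gives
\[
\|\Delta w(t)\|_N\lesssim NX_0+N^{-3s/4}X+\int_0^t\|\Delta w(t')\|_N\,dt' .
\]
Multiply by $N^{s/2}$ and take the $\ell^2$ norm over dyadic $N\in[N_0,N_1]$. For frequencies below $N_0$ use \eqref{ode} directly, and for those above $N_1$ use the $\cH^s$ bound. We obtain
\[
X\le\big(CN_0^{-s/4}+C(N_0)T\big)X+CN_1^2X_0+CN_1^{-s/2}.
\]
Choose $N_0$ and then $T$, depending only on $\alpha$, $s$ and the ball, so that the first coefficient is at most $\frac12$. Optimizing in $N_1$ yields
\[
X\lesssim X_0^{s/(4+s)}.
\]

This estimate can be iterated over any bounded time interval, and negative times follow from the symmetry $(x,t)\mapsto(-x,-t)$. It gives uniqueness for $s\le\frac12$, hence for all $s>0$. With Theorem \ref{exist} this proves (a). By interpolation, any two Sobolev norms of order less than $s$ are H\"older equivalent on bounded subsets of $\cH^s$, so (c) follows for all $s>0$. Finally, if $w_0^{(j)}\to w_0$ in $\cH^s$, the corresponding solutions form a precompact set by \eqref{compact} and uniqueness. Every limit point is the solution with data $w_0$. This proves (b). \qed

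\section{Multilinear estimates}\label{multi}

We prove Proposition \ref{reduced}. To show that a multilinear sum is $\cO(A)$, it suffices to bound the sum of absolute values when each factor is an arbitrary unit vector of $\cH^{s/2}$. We denote all these factors by $w$. The series below and their termwise time derivatives converge absolutely, with bounds that are uniform in time. The computations are therefore valid for every solution in $L^\infty_t\cH^s$.

\subsection{The quadratic correction}

Let $N=|\xi_a|$ and
\[
B_a=\frac{\xi_a}2\sum_{\{\bar a,b,e\}\text{ nonresonant}}\frac{w_bw_e}{\Omega}.
\]
By (T1), $B_a=\cO(N^{-1})$. Differentiating, and expanding $\cR_a(w+B)$, we find
\begin{equation}\label{cubic}
(\partial_t-i\omega_a)(w_a+B_a)=\cR_a(w+B)+i\sum m\,w_bw_cw_d+\cO(N^{-1}).
\end{equation}
The sum runs over a first triad $\{\bar a,b,e\}$ and a second triad $\{\bar e,c,d\}$, with resonance functions $\Omega_1$ and $\Omega_2$. Its coefficient is
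\[
m=\begin{cases}
-\xi_a\xi_e/(2\Omega_1)&\text{if the first triad is nonresonant},\\
\xi_a\xi_e/(2\Omega_2)&\text{if only the first triad is resonant},\\
0&\text{if both triads are resonant}.
\end{cases}
\]
The phase of a term is $H=\Omega_1+\Omega_2=\omega_b+\omega_c+\omega_d-\omega_a$.

Fix small constants $\kappa_1,\kappa_2>0$ depending on $\alpha$. Call a term \emph{critical} if $|\Omega_1|\le\kappa_1N^3$ and $e$ is not the $u$-mode of a high-low first triad. For a critical term, $|\xi_e|\sim N$ and $|m|\lesssim1/D$, where $D$ is the offset of the first triad. For every other term, (T1) gives $|m|\lesssim1/N$.

Call a term \emph{trivial} if $\bar a,b,c,d$ form two conjugate pairs. No triad contains both $a$ and $\bar a$, so this means that $\{c,d\}=\{a,\bar b\}$. The term is then $im|w_b|^2w_a$, and it vanishes if the first triad is resonant. The noncritical trivial terms add up to $\cO(N^{-1})$. A critical trivial term with a high-low first triad has $a=v_k$, $b=u_n$ and
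\[
m=-\frac{k(k-n)}{2\big((1-\alpha)n^3-3\alpha nk(k-n)\big)}=\frac1{6\alpha n}+O(N^{-1}).
\]
The leading parts cancel between $n$ and $-n$, and any unpaired $n$ has size $N$. So these terms also add up to $\cO(N^{-1})$. The remaining trivial terms define $i\mu_aw_a$, with $\mu_a$ as in part (a).

\subsection{The cubic correction}

Let $\cQ_a$ be the sum of the critical nontrivial terms of \eqref{cubic} with $|H|\le\kappa_2N^2$. Put $M=\max\{\jb{\xi_b},\jb{\xi_c},\jb{\xi_d}\}\gtrsim N$ and
\[
C_a=-\sum\frac mH\,w_bw_cw_d .
\]
This sum runs over the nontrivial terms that are critical with $|H|>\kappa_2N^2$, or noncritical with $|H|>M$. We prove three estimates:
\begin{itemize}
\item[(i)] $C_a=\cO(N^{-2})$;
\item[(ii)] replacing one factor $w$ in $C_a$ by $\cN(w)$ gives $\cO(N^{-1})$;
\item[(iii)] the noncritical nontrivial terms with $|H|\le M$ add up to $\cO(N^{-1})$.
\end{itemize}
Together they give \eqref{zeq} for $z=w+B+C$.

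\textbf{Critical terms.} For a fixed first triad, $\sum|w_cw_d|/|H|\lesssim N^{-2}$. Since $\sum1/D\lesssim\log N$ and $|\cN_b|\lesssim N$, this proves (i), and (ii) for the factor $w_b$. For the factor $w_c$, the Cauchy--Schwarz inequality and (T3) give
\[
\Big(\sum\frac{|\xi_c||w_d|}{|H|}\Big)^2
\lesssim\sum_{h\gtrsim N^2\text{ dyadic}}\min\Big\{\frac h{N^2},\Big(\frac hN\Big)^{1/2}\Big\}\frac{N^2+h/N}{h^2}\lesssim N^{-2}.
\]
This proves (ii) for $w_c$, and the factor $w_d$ is symmetric.

\textbf{Noncritical terms.} We use the following count. Fix $a$ and one of $b,c,d$, say $b$, and restrict to $\max\{\jb{\xi_c},\jb{\xi_d}\}\sim M'$. Then
\begin{equation}\label{count}
\#\{\text{nontrivial terms with }|H|\le h\}\lesssim1+h/M' .
\end{equation}
Indeed, $\xi_c+\xi_d$ is fixed, and
\[
\frac{dH}{d\xi_c}=3\big(\sqrt{\beta_c}\,\xi_c-\sqrt{\beta_d}\,\xi_d\big)\big(\sqrt{\beta_c}\,\xi_c+\sqrt{\beta_d}\,\xi_d\big).
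\]
Outside $O(1)$ unit intervals, one factor is $\gtrsim M'$ and the other is $\gtrsim1$. The only exception is $\beta_c=\beta_d$ with $\xi_c+\xi_d=0$. In that case the term is trivial, because the number of $u$-modes among $\bar a,b,c,d$ is even.

For (iii), fix $M$ dyadically. Suppose that the maximum is attained at $c$ or $d$; the remaining case is the same after relabeling. By \eqref{count}, each $b$ occurs $O(1)$ times, and $(c,d)$ determines $b$. The Cauchy--Schwarz inequality gives $\sum|w_b||w_cw_d|\lesssim M^{-s/2}$. We sum in $M$ and use $|m|\lesssim1/N$.

Next, a dyadic decomposition in $M'$ and $h$ shows that $\sum\jb{\xi_c}/|H|\lesssim\log^2M$ over the terms with $|H|>M$, if either $b$ or $d$ is fixed. Schur's test gives
\begin{equation}\label{schur}
\sum_{|H|>M}\frac{\jb{\xi_c}^{1-s/2}}{|H|}|w_b||w_d|\lesssim M^{-s/2}\log^2M,
\end{equation}
where the factor $M^{-s/2}$ comes from the mode of largest frequency. The same holds for any permutation of $b,c,d$. Since $|\cN_c|\lesssim\jb{\xi_c}^{1-s/2}$ by \eqref{Nbound}, this proves (ii). Taking $c$ in \eqref{schur} to be the mode of largest frequency proves (i).

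\subsection{The nearly resonant cubic terms}

Consider a term of $\cQ_a$. Both of its triads fall under (T2), with offsets comparable to $D$.

Suppose first that $e$ is a $u$-mode. Then $\bar a,b,c,d$ are $v$-modes. If $k_1,\dots,k_4$ are their frequencies, then $|H|=3\alpha|k_1+k_2||k_1+k_3||k_1+k_4|$. Both triads are balanced, so two of these factors have size $N$. The third is a nonzero integer, since the term is nontrivial. This contradicts $|H|\le\kappa_2N^2$.

So $e$ is a $v$-mode, and the two triads satisfy \eqref{shape} with $\xi=\xi_e$ and some $\rho_1,\rho_2$. In that notation,
\begin{equation}\label{Hfact}
H=(n_1+n_2)\big(P(n_1,n_2)-\alpha P(k_1,k_2)\big).
\end{equation}
If $\rho_1=\rho_2=\rho$, the second factor is $3\xi^2((1+\rho)^2-\alpha\rho^2)+O(ND)$, which has size $N^2$ by \eqref{alpharho}. The first factor is a nonzero integer, and we again have a contradiction. Hence $\rho_1\ne\rho_2$.

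In particular, at least two of $b,c,d$ have frequency of size $N$. By (T3), either triad and the mode $e$ determine the other triad up to $O(1)$ choices. Hence $\sum1/D\lesssim\log N$ over the terms in which $a$, or one of these high modes, is fixed. In $\Delta\cQ_a$ we keep one high factor $w$ or $w'$ and bound the other two factors, including $\Delta w$, in $\ell^\infty$. Schur's test then proves part (b).

For part (c), we claim that $a$ and any one of $b,c,d$ determine $O(1)$ terms. By \eqref{alpharho}, the values of $\beta_{a'}\xi_{a'}^2/(\alpha\xi^2)$ for the modes $a'=u_{n_j}$ and $a'=v_{k_j}$ are close to
\[
\big(P(1,r),\ r^2\big),\qquad\big(P(1,r^{-1}),\ r^{-2}\big),\qquad(0,\ 1)
\]
when $\rho_j=r$, $r^{-1}$, $-1$, respectively. These six numbers are distinct because $r$ is transcendental. So when two modes are fixed, the derivative of $H$ in the remaining variable has size $N^2$. This proves the claim.

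It follows that the product of any two of $|w_b|,|w_c|,|w_d|$ has a bounded sum over the terms of $\cQ_a$. If $a$ lies in a resonant triad, Proposition \ref{div}(c) gives $|m/H|\lessapprox(NK_a)^{-1}$. Also $|\cN|\lesssim N$ on all the modes involved. Therefore $C_a'=-\sum(m/H)w_bw_cw_d$, summed over the terms of $\cQ_a$, satisfies part (c). \qed

\section{Small divisor estimates}\label{dio}

\subsection{Lattice points near a cone}

The following lemma is a version of Huang's bound \cite{H} for certain lattices other than $\Z^4$. Let $U\Subset U'\subset\R^2$ be bounded open sets. Let $g$ be smooth on $U'$, with bounded derivatives of all orders and with $\nabla g$ bi-Lipschitz. For a lattice $\Lambda\subset\R^4$ of covolume one, put
\[
\mathsf n(Q,\delta)=\#\big\{(x_0,x',x_3)\in\Lambda:\ Q\le|x_0|<2Q,\ \ x'/x_0\in U,\ \ |x_3-x_0g(x'/x_0)|\le\delta\big\}.
\]

\begin{lemma}\label{cone}
Let $0<\ep<1$ and $N^{-1}\le\lambda\le1$. Assume one of the following.
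\begin{itemize}
\item[(A)] $\lambda=N^{-\ep}$, and neither $\Lambda$ nor its dual $\Lambda^*$ has a nonzero vector shorter than $\lambda$.
\item[(B)] $\Lambda=\lambda\Z^2\times\lambda^{-1}\Z^2$, and $|\theta_2|\sim|\partial_1g(\theta)|\sim1$ for $\theta\in U'$.
\end{itemize}
Then $\mathsf n(Q,\delta)\lesssim N^{C\ep}(Q^2+Q^3\delta)$ for $0<\delta\le Q\le N$. Here $C$ is absolute, and the implicit constant depends only on $\ep$, the domains and the bounds assumed for $g$.
\end{lemma}

\begin{proof}
Let $g^*(\nabla g(\theta))=\theta\cdot\nabla g(\theta)-g(\theta)$ be the Legendre transform. Write the points of $\Lambda^*$ in the coordinates $(\ell_3,-\ell_2,-\ell_1,\ell_0)$, and interchange the two arguments of $g^*$ accordingly. Then $(\Lambda^*,g^*)$ satisfies the same hypothesis as $(\Lambda,g)$, because $\nabla g^*$ is the inverse of $\nabla g$. We prove by induction on $j$, for all such pairs, that
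\begin{equation}\label{ind}
\mathsf n(Q,\delta)\lesssim N^{C_0\ep+j\ep^2}Q^2\max\{N^{2\ep},Q\delta\}
\qquad\text{for }\delta\le Q\le\min\{N,\lambda^{-1}N^{j\ep}\}.
\end{equation}
The case $j=\lceil1/\ep\rceil$ gives the lemma.

Let $j=1$. In case (A), there are no points unless $Q\gtrsim\lambda$, and there are $O((Q/\lambda)^4)$ in any event. This suffices since $Q\le N^{2\ep}$. In case (B), there are no points unless $Q\lambda\gtrsim1$, since $x_2\ne0$. There are then $O(Q^3\lambda)$ choices of $(x_0,x_2,x_3)$, and each leaves $O(1+\delta/\lambda)$ choices of $x_1$. The total is $O(N^\ep Q^2+Q^3\delta)$.

For the inductive step we may assume $Q\lambda\ge N^\ep$. By monotonicity we may also replace $\delta$ by $\max\{\delta,N^{2\ep}/Q\}$. By symmetry it is enough to count the points with $x_0>0$. We majorize their number by $\sum_\Lambda W$, where
\[
W=\chi_0(x_0/Q)\,\chi_1(x'/x_0)\,\chi_2\big((x_3-x_0g(x'/x_0))/\delta\big).
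\]
The $\chi_i$ are nonnegative bump functions, with $\chi_0$ supported in $[\frac12,4]$ and $\chi_1$ supported in an open set $U''\Subset U'$. Then
\[
\widehat W(\ell)=\delta Q^3\,\widehat\chi_2(\delta\ell_3)\iint q^2\chi_0(q)\chi_1(\theta)\,e^{-2\pi iQq(\ell_0+\ell'\cdot\theta+\ell_3g(\theta))}\,d\theta\,dq .
\]
Unless $|\ell|\sim|\ell_3|$ and $-\ell'/\ell_3\in\nabla g(U'')$, the integral is $O_A((Q|\ell|)^{-A})$ by integration by parts. In the remaining case, stationary phase in $\theta$ followed by integration by parts in $q$ bounds it by
\[
C_A(Q|\ell_3|)^{-1}\big\langle Q\big(\ell_0-\ell_3g^*(-\ell'/\ell_3)\big)\big\rangle^{-A}.
\]
Every nonzero $\ell\in\Lambda^*$ has $Q|\ell|\ge N^\ep$. So Poisson summation, with $A$ large, gives
\[
\mathsf n(Q,\delta)\lesssim\delta Q^3+\delta Q^2\sum_{\substack{J\text{ dyadic}\\ \lambda\lesssim J\le N^{\ep^2}/\delta}}J^{-1}\,\mathsf n^*(J,N^{\ep^2}/Q),
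\]
where $\mathsf n^*$ is the count for $(\Lambda^*,g^*)$ over $\nabla g(U'')$. Here $N^{\ep^2}/Q\le J\le QN^{-\ep}$, so the inductive hypothesis gives $\mathsf n^*\lesssim N^{C_0\ep+j\ep^2+2\ep}J^2$. Summing in $J$ proves \eqref{ind} for $j+1$.
\end{proof}

\subsection{A metric estimate}

Let $t_0$ be real analytic on an interval, and let $f(\sigma,t)$ be real analytic near the arc $t=t_0(\sigma)$. Assume that
\begin{equation}\label{nondeg}
\partial_\sigma f\ne0\quad\text{and}\quad\det\nabla^2f\ne0\qquad\text{on the arc}.
\end{equation}
Put $\gamma(\sigma)=(1,\sigma,t_0(\sigma),f(\sigma,t_0(\sigma)))$. We consider two cases.
\begin{itemize}
\item \emph{Curved case:} $t_0$ is not affine.
\item \emph{Linear case:} the components of $\gamma$ are affine with integer coefficients. In this case we discard all integer points of the plane spanned by $\gamma$.
\end{itemize}

\begin{prop}\label{metric}
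For almost every $\sigma$ there is $\eta_0>0$ such that, for every $\ep>0$,
\begin{equation}\label{product}
|p-\sigma q|\,\jb{x-t_0(\sigma)q}\,|y-qf(\sigma,x/q)|\ge q^{-1-\ep}
\end{equation}
for all but finitely many $(q,p,x,y)\in\Z^4$ with
\[
q\ge1,\qquad|p-\sigma q|\le1,\qquad|x-t_0(\sigma)q|\le\eta_0q,\qquad|y-qf(\sigma,x/q)|\le1 .
\]
\end{prop}

\begin{proof}
We may restrict $\sigma$ to a small compact interval $I$, and fix $\eta_0$ small. Let $\ep'>0$ be small compared with $\ep$. If \eqref{product} fails, there are dyadic numbers $N$, $D$ and $\delta_1,\delta_2\le1$ with $\delta_1\delta_2D\sim N^{-1-\ep}$ such that
\begin{equation}\label{bad}
q\sim N,\quad|p-\sigma q|\le\delta_1,\quad\jb{x-t_0(\sigma)q}\sim D,\quad|y-qf(\sigma,x/q)|\le\delta_2 .
\end{equation}
For each $N$ there are $O(\log^2N)$ choices of $(D,\delta_1,\delta_2)$. Conditions \eqref{bad} imply
\[
|y-qf(p/q,x/q)|\le\delta:=C\max\{\delta_1,\delta_2\}.
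\]
We claim that, after a set of measure $O(N^{-c})$ with $c=c(\ep')>0$ is removed from $I$, the number of integer points that satisfy \eqref{bad} for some remaining $\sigma$ is
\begin{equation}\label{strip}
O\big(N^{C\ep'}(ND+N^2D\delta)\big).
\end{equation}
Since $\partial_\sigma f\ne0$, each point accounts for a set of $\sigma$ of measure $O(\delta_1\delta_2/(N\delta))$. Also $\delta\gtrsim(\delta_1\delta_2)^{1/2}\gtrsim N^{-1-\ep/2}$. The total measure is therefore $O(N^{-c}+N^{C\ep'-\ep/2})$, and the Borel--Cantelli lemma finishes the proof.

It remains to prove \eqref{strip}. The bound is trivial for $\delta\ge1$, so let $\delta<1$. In each application of Lemma \ref{cone} below, we cover the domain by $O(1)$ small discs on which $\nabla g$ is bi-Lipschitz.

\textbf{Linear case.} After an integer shear we may assume $\gamma=(1,\sigma,0,0)$. Then $f=t\phi(\sigma,t)$, and $\det\nabla^2f=-(\partial_\sigma\phi)^2\ne0$ at $t=0$. If $x=0$, then $y=0$ and the point has been discarded. So consider the points with $|x|\sim D'$, where $1\le D'\lesssim D$. Put $\lambda^2=D'/N$ and apply $\operatorname{diag}(\lambda,\lambda,\lambda^{-1},\lambda^{-1})$. We are in case (B) of Lemma \ref{cone}, with $g(\theta)=\theta_2\phi(\theta_1,\lambda^2\theta_2)$, height $Q\sim\lambda N$ and thickness $\delta/\lambda$. The count is $O(N^{C\ep'}(ND'+N^2D'\delta))$. Summing over dyadic $D'$ gives \eqref{strip}.

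\textbf{Curved case.} Put $\eta=D/N$, $\theta_\sigma=(\sigma,t_0(\sigma))$ and $\mathbf p=(p,x)$. Define
\[
S_\sigma(q,\mathbf p,y)=\big(q,\ \mathbf p-q\theta_\sigma,\ y-qf(\theta_\sigma)-\nabla f(\theta_\sigma)\cdot(\mathbf p-q\theta_\sigma)\big)
\]
and $T_\sigma=\operatorname{diag}(\eta,1,1,\eta^{-1})S_\sigma$. Call $\sigma$ \emph{regular} if $T_\sigma\Z^4$ has no nonzero vector shorter than $N^{-\ep'/4}$. By Minkowski's second theorem and duality, such a lattice satisfies (A) with exponent $\ep'$.

We first show that the nonregular $\sigma$ have measure $O(N^{-c})$. For a primitive subgroup $\Gamma\subset\Z^4$, let $\|T_\sigma\Gamma\|$ be the largest absolute value of a Pl\"ucker coordinate of $T_\sigma\Gamma$. Theorem 5.2 of \cite{KM} states the following. If all these functions are $(C,\vartheta)$-good on the $3^4$-fold dilate of $I$, and have supremum at least $\rho_0$ on $I$, where $0<\rho_0\le\frac14$, then for $\lambda\le\rho_0$ the set of $\sigma\in I$ for which $T_\sigma\Z^4$ has a nonzero vector shorter than $\lambda$ has measure $O((\lambda/\rho_0)^\vartheta)$. Here $F$ is $(C,\vartheta)$-good if $|\{\sigma\in I':|F|<\lambda\sup_{I'}|F|\}|\le C\lambda^\vartheta|I'|$ for all subintervals $I'$ and all $\lambda>0$.

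Our Pl\"ucker coordinates lie in a fixed finite-dimensional space of analytic functions. For small $I$ they are therefore uniformly good, by \cite[Lemma 3.1 and Proposition 3.4]{KM}. For the lower bound, note that the diagonal factor contracts only the coordinates whose index set contains $0$ but not $3$. Suppose that, for a nonzero real subspace $V$, all the other coordinates of $S_\sigma V$ vanish on $I$. Then $(1,0,0,0)\in S_\sigma V\subset\{x_3=0\}$ for all $\sigma\in I$. So $V$ contains every $\gamma(\sigma)$, and $\dim V\ge3$ because $t_0$ is not affine. Hence $V=S_\sigma^{-1}\{x_3=0\}$ for every $\sigma$. This makes $\nabla f$ constant on the arc, contrary to \eqref{nondeg}. Compactness of the Grassmannians now gives $\rho_0$, independently of $\eta$ and $\Gamma$.

We remove the nonregular $\sigma$ and split $I$ into $O(1/\eta)$ intervals of length at most $\eta$. In each interval that contains a regular point $\sigma_0$, apply $T_{\sigma_0}$. The integer points attached to this interval are counted by $\mathsf n(Q,\delta/\eta)$, with $Q\sim D$, a bounded domain, and
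\[
g(\theta)=\eta^{-2}\big(f(\theta_{\sigma_0}+\eta\theta)-f(\theta_{\sigma_0})-\eta\nabla f(\theta_{\sigma_0})\cdot\theta\big).
\]
Their number is $O(N^{C\ep'}(D^2+D^3\delta/\eta))$. For $\delta/\eta\le Q$ this is Lemma \ref{cone}. For $\delta/\eta>Q$ it holds because the points are $N^{-\ep'}$-separated and lie in a box with sides $O(D)$, $O(D)$, $O(D)$ and $O(\delta/\eta)$. Summing over the intervals gives \eqref{strip}.
\end{proof}

\subsection{Proof of Proposition \ref{div}}

Almost every $\alpha$ is transcendental, and almost no real number is badly approximable. Each parameter $\sigma$ used below is a local analytic coordinate for $\alpha\in(0,4)\setminus\{1\}$, so null sets correspond.

\textbf{Part (a).} Restrict $\alpha$ to a compact interval in $(0,4)\setminus\{1\}$ on which none of the finitely many sums $\sum m_ir^{3i}$ vanishes. There are $O(N^2)$ possibilities for $\tau_0$. Each determines $c_1$ up to $O(1/N)$, and hence leaves $O(1)$ possibilities for the other triads. We have $\sum m_i\Omega(\tau_i)=A+\alpha B$ with integers $A,B$, where $A=\sum m_in_i^3$ has size $N^3$. So $|A+\alpha B|\le N^{1-\ep}$ confines $\alpha$ to an interval of length $O(N^{-2-\ep})$. The Borel--Cantelli lemma proves (a).

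\textbf{Part (b).} Apply Proposition \ref{metric} with $\sigma=c_1$, $f=\sigma t$ and $t_0=|(1-\sigma)/\sigma|^j$. Take $q=|n|$ and $x=|n'|$, and let $p,y$ be the integers nearest to $c_1q$ and $c_1x$. For $j\ne0$ we are in the curved case. For $j=0$ we are in the linear case, and the point is not discarded because $x\ne q$.

\textbf{Part (c).} Let $H$ be as in \eqref{Hfact}. Since $K_a\lessapprox N$, we may assume $|H|\ll N^2$. By conjugation we may assume $q:=\xi_a>0$. Let $\tau\ni a$ be a resonant triad with $K_\tau=K_a$. We use \eqref{Hfact}, \eqref{alpharho} and the identity $4P(x,y)=(x+y)^2+3(x-y)^2$.

If $a=u_{n_1}$, write $\tau=\{u_q,v_k,v_l\}$ with $k\approx-c_1q$. Put
\[
\sigma=c_2-c_1,\qquad(p,x,y)=(k-l,\ n_2,\ k_1-k_2),\qquad F(\sigma,t)=\sigma^2P(1,t)-t .
\]
If $a=v_{k_1}$, let $p$ be the other $v$-frequency of $\tau$, and let $\sigma\in\{r,r^{-1}\}$ be the number close to $p/q$. Put
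\[
(x,y)=(k_2,\ n_1-n_2),\qquad F(\sigma,t)=\frac{4(1+\sigma)^2}{3P(1,\sigma)}P(1,t)-\frac{(1+t)^2}3 .
\]
Since $\rho_1\ne\rho_2$, we have $|n_1+n_2|\sim N$. In both cases $|p-\sigma q|\le1$ and
\[
|p-\sigma q|\sim K_a^{-1},\qquad|H|\sim N\,|y^2-q^2F(\sigma,x/q)| .
\]
By \eqref{shape}, $x=t_0q+O(D)$ and $y=Yq+O(D)$, where in the two cases respectively
\[
(t_0,Y)=\Big(-\frac{1+\rho_2}{1+\rho_1},\ -\frac{\rho_1+\rho_2}{1+\rho_1}\Big),\qquad
(t_0,Y)=\Big(-\frac{\rho_2}{\rho_1},\ -\frac{2+\rho_1+\rho_2}{\rho_1}\Big).
\]
Here $Y\ne0$. Also $Y^2=F(\sigma,t_0)$, because $H$ vanishes when the errors in \eqref{shape} do. Let $f=\pm\sqrt F$ be the branch through $Y$. Then $|H|\sim N^2|y-qf(\sigma,x/q)|$. So (c) follows from \eqref{product} once we verify the hypotheses of Proposition \ref{metric}.

In the first case $r=(1+\sigma)/(1-\sigma)$, and $t_0$ is $-r^{\pm1}$ or $0$. The former is not affine. The latter gives the linear case with $f=\pm\sigma$, and the discarded plane has $n_2=0$. In the second case $t_0\in\{\sigma^{\pm1},-\sigma^{\pm2}\}$. Only $t_0=\sigma$ is affine. It gives the linear case with $f=\pm(1+\sigma)$, and the discarded plane has $n_1n_2=0$. Since $u$-frequencies are nonzero, our point is never discarded.

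Finally we check \eqref{nondeg}. Clearly $F_\sigma\ne0$ for transcendental $\sigma$. Moreover $\det\nabla^2f=G/(8F^2)$, where
\[
G=2F(F_{\sigma\sigma}F_{tt}-F_{\sigma t}^2)-F_\sigma^2F_{tt}+2F_\sigma F_tF_{\sigma t}-F_t^2F_{\sigma\sigma}.
\]
Let $\sigma_*=0$ in the first case and $\sigma_*=1$ in the second. At $\sigma=\sigma_*$ we have $F_\sigma=F_{\sigma t}=0$, so $G=F_{\sigma\sigma}(2FF_{tt}-F_t^2)$. This equals $-2P(1,t)$ in the first case and $-512P(1,t)$ in the second, and never vanishes. Since $t_0$ is rational and finite at $\sigma_*$, the rational function $G(\sigma,t_0(\sigma))$ is not identically zero. So \eqref{nondeg} fails for only finitely many $\sigma$. \qed

\section{Failure of H\"older continuity at $s=0$}\label{end}

\begin{proof}[Proof of Theorem \ref{sharp}]
It suffices to treat $s=0$. Suppose that \eqref{holder} holds. Since $\liminf n\|c_1n\|=0$, there are resonant triads $\tau=\{a,b,c\}$ at frequencies $N\to\infty$ with $K_\tau/N\to\infty$. Thus $\Omega(\tau)=o(N)$. After conjugation and relabeling, $q:=\xi_a>0>\xi_b,\xi_c$. Fix $A>0$ small compared with $R$. Let $W$ be the real linear wave with $W_a=Ae^{i\omega_at}$ and no modes other than $a$ and $\bar a$.

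There is a smooth solution $w$ with $\|w(0)\|_{\cH^3}\lesssim N^3$ and
\begin{equation}\label{pump}
N\|w-W\|_{L^\infty}+\|\partial_x(w-W)\|_{L^\infty}\lesssim1,\qquad0\le t\le T .
\end{equation}
If $a$ is a $u$-mode, take $w=W$. If $a$ is a $v$-mode, consider even, mean-zero traveling waves. At the speed $-\alpha$, their linearized equations have the simple kernel spanned by $(0,\cos x)$, because $\alpha$ is not the square of an integer. Bifurcation from a simple eigenvalue \cite{CR} gives waves with profile $(0,2\varepsilon\cos x)+O_{H^3}(\varepsilon^2)$. By the symmetry $v\mapsto-v$, their speed is $-\alpha+O(\varepsilon^2)$. Take $\varepsilon=A/q^2$ and rescale by $w\mapsto q^2w(qx,q^3t)$. This gives \eqref{pump}.

Let $w'=w+d$ be the solution with $d_b(0)=e^{-\sqrt N}$ and $d_c(0)=ie^{-\sqrt N}$, the conjugate values at $\bar b$ and $\bar c$, and no other modes in $d(0)$. Interpolating between \eqref{holder} and the $\cH^3$ bound of Theorem \ref{exist}, we get $\|d(t)\|_{\cH^2}\le N^{-1}$ on $[0,T]$. Hence $h=\frac12(w+w')-W$ also obeys the bounds in \eqref{pump}. The difference satisfies
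\[
\dot d=i\omega d-\partial_x\big(\mathsf M(W+h)d\big),\qquad
\mathsf M(u,v)=\begin{pmatrix}0&v\\v&u\end{pmatrix}.
\]
Put $\tilde d=d+\mathcal Bd$, where $(\mathcal Bd)_e=\xi_e\sum W_{a'}d_{e'}/\Omega$. The sum runs over the triads $\{\bar e,a',e'\}\ne\tau,\bar\tau$ with $a'\in\{a,\bar a\}$. By (T1) and Proposition \ref{div}(b), these triads have $|\Omega|\gtrapprox(N+|\xi_e|)^2$. Thus $N\mathcal B$, $\partial_x\mathcal B$ and $\mathcal B\partial_x$ have $L^2$ operator norms $\lessapprox1$.

The equation for $\tilde d$ therefore contains only the linear term, the coupling through $\tau$ and $\bar\tau$, the term $-\partial_x(\mathsf M(h)\tilde d)$, and an error of norm $O(N^{1/2}\|\tilde d\|_{L^2})$. Put
\[
Y=|\tilde d_b|^2+|\tilde d_c|^2,\qquad Z=\sum_{e\ne b,c,\bar b,\bar c}|\tilde d_e|^2,\qquad\Pi=e^{i\omega_at}\tilde d_b\tilde d_c .
\]
Since $\mathsf M(h)$ is symmetric, integration by parts and the bounds for $h$ give
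\begin{align*}
\dot Z&=O\big(N^{1/2}(Y+Z)\big),\\
\dot\Pi&=i\Omega(\tau)\Pi+iA\big(|\xi_b||\tilde d_c|^2+|\xi_c||\tilde d_b|^2\big)+O\big(N^{1/2}(Y+Z)\big).
\end{align*}
We conclude by Chetaev's instability argument. Let $V=\operatorname{Im}\Pi-Z$, so that $V(0)\ge\frac12e^{-2\sqrt N}$. As long as $V>0$, we have $Z\le Y$ and $V\le Y$. Hence $\dot V\ge\kappa NV$ for large $N$, with $\kappa>0$ independent of $N$. It follows that $V(T)\ge\frac12e^{\kappa NT-2\sqrt N}\to\infty$. This contradicts $\|d(T)\|_{L^2}\lesssim1$.
\end{proof}

\end{document}
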